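\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{leftmargin=*,label=(\roman*)}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem*{Standing}{Standing assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
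\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[One-root measure rigidity]{One-root measure rigidity for time-changed unipotent actions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study directional flows of continuous time changes of the first row action on $\SL_n(\R)/\Gamma$. For $n=3$, Ravotti and Wei showed that a mean square bound $|s|^\delta(1+t)^\gamma$ with $\gamma<2\delta$, in one compact root direction, makes the flow algebraic and its ergodic measure homogeneous. For $n>3$ they use $n-1$ directions. We prove that one direction suffices for every $n$. On compact quotients the threshold remains $\gamma<2\delta$, convergence in measure can replace the bound, and the result extends to general abelian unipotent actions. On arbitrary finite volume quotients $\gamma<\delta$ suffices, and this threshold cannot be raised when $n\geq5$ and $\Gamma=\SL_n(\Z)$. For time changes with bounded large scale distortion, the threshold $\gamma<2\delta$ is restored if $n=4$ or if the cocycle is H\"older of exponent $1/2$. Both the dimension and the exponent are sharp.
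\end{abstract}

\maketitle

\section{Introduction}

By Ratner's theorems, the ergodic measures and the orbit closures of a unipotent flow are homogeneous \cite{Ra91a,Ra91b}. Reparametrizing the orbits is a simple way to leave the homogeneous category, and one may ask which forms of rigidity persist.

For flows, Ratner proved isomorphism rigidity of regular time changes of horocycle flows \cite{Ra86}. Artigiani, Flaminio and Ravotti extended her method to other unipotent flows \cite{AFR}, and measurable time changes were treated by Lindenstrauss and Wei \cite{LW} and by Nguyen and Wei \cite{NW}. For the higher rank actions considered here, the measurable theory is flexible: Kanigowski, Kunde, Vinhage and Wei showed that ergodic abelian horospherical actions, the first row action among them, are loosely Kronecker \cite{KKVW}. Rigidity must therefore come from regularity across the orbits.

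The restriction of a time-changed $\R^d$-action to a line is a flow whose orbits need not be unipotent orbits. Ravotti's parabolic perturbations \cite{Rav} are closely related to such flows. Ravotti and Wei \cite{RW} recently proved measure rigidity for them. On quotients of $\SL_3(\R)$, their theorem needs a mean square estimate in a single compact root direction \cite[Theorem~1.3]{RW}. The proof uses the fact that the acting algebra is one-dimensional modulo the drift. For $\SL_n(\R)$ they assume pointwise or correlation estimates in $n-1$ directions, and for a general action in one direction for each dimension of the acting group \cite[Theorems~1.7 and~1.10, Corollary~1.12]{RW}.

We ask whether a single root is enough in every dimension. It is, but the admissible growth rate depends on the lattice. On compact quotients the three-dimensional theorem holds for every $n$, under a weaker hypothesis. In the presence of cusps it can fail: for $n\geq5$ a closed orbit may wind around a closed unipotent orbit while satisfying the one-root estimate. We find the threshold that replaces it, and the H\"older regularity that rules out such examples.

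\subsection*{Setting}
Let $G$ be a connected semisimple real linear group, $\Gamma<G$ a lattice, and $X=G/\Gamma$. Let $\fu<\fg$ be an abelian subalgebra of nilpotent matrices, and write $\phi_px=\exp(p)x$ for $p\in\fu$. As in \cite{RW}, a \emph{continuous time change} is a continuous map $\rho:X\times\fu\to\fu$ such that
\[
\rho(x,p+q)=\rho(x,p)+\rho(\phi_px,q),
\]
each $\rho(x,\cdot)$ is a homeomorphism of $\fu$, and the family of inverses $\tau(x,\cdot)$ is jointly continuous.

\begin{Standing}
Fix a continuous time change and $v\in\fu\setminus\{0\}$. The directional flow is
\[
T_tx=\exp(\beta(x,t))x,\qquad \beta(x,t)=\tau(x,tv).
\]
Let $\nu$ be an ergodic $T$-invariant probability with \emph{drift} $V\in\fu\setminus\{0\}$, meaning that $\beta(x,t)/t\to V$ as $t\to+\infty$ for $\nu$-a.e.\ $x$. Put $S_\sigma=\phi_{\sigma V}$ and $Z=\supp\nu$.
\end{Standing}

We call $(T,\nu)$ \emph{algebraic} if $\beta(x,t)=tV$ for $\nu$-a.e.\ $x$ and all $t\in\R$. In that case Ratner's theorem shows that $\nu$ is the Haar probability on a closed orbit of a closed connected group containing $\exp(\R V)$. This is the conclusion of the rigidity theorems of \cite{RW}.

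\subsection*{The case of $\SL_n(\R)$}
The \emph{first row action} is given by $G=\SL_n(\R)$, $n\geq3$, and $\fu=\fh_n=\operatorname{span}\{E_{12},\dots,E_{1n}\}$. For this action we always conjugate the system so that $V=E_{12}$, as in \cite[Lemma~2.3]{RW}. We then set $K=E_{21}-E_{12}$ and
\begin{equation}\label{eq:Delta}
k_s=\exp(sK),\qquad \Delta_s(x,t)=\beta(k_sx,t)-\beta(x,t).
\end{equation}

\begin{Definition}[One-root classes]
Let $\delta>0$ and $\gamma\geq0$. The flow is in $\cM(\delta,\gamma)$ if, for some $C,s_0>0$,
\[
\|\Delta_s(\cdot,t)\|_{L^2(\nu)}\leq C|s|^\delta(1+t)^\gamma\qquad(|s|\leq s_0,\ t\geq0).
\]
It is in $\cM_0$ if there is a sequence $\eps_j\downarrow0$ such that the functions $(x,u)\mapsto\Delta_{\eps_j^2}(x,u/\eps_j)$ tend to zero in $\nu\times\mathrm{Leb}$ measure on $X\times[0,R]$, for every $R>0$.
\end{Definition}

The hypothesis of \cite[Theorem~1.3]{RW} is $\cM(\delta,\gamma)$ with $\gamma<2\delta$, and it implies $\cM_0$. So do the hypotheses of \cite[Theorem~1.10 and Corollary~1.12]{RW}; for the former see \cite[Lemma~3.12]{RW}.

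\begin{Theorem}[One-root rigidity on compact quotients]\label{thm:compact}
Let $n\geq3$ and let $\Gamma<\SL_n(\R)$ be cocompact. If the flow is in $\cM_0$, in particular if it is in $\cM(\delta,\gamma)$ with $\gamma<2\delta$, then $(T,\nu)$ is algebraic.
\end{Theorem}

The conclusion can fail when $\gamma=2\delta$, on every quotient \cite[Proposition~1.14]{RW}. To treat general lattices, write the closure of the $S$-orbit of $x$ as $L_xx$, with $L_x$ closed and connected, and put
\[
\cC=\{x\in X: L_x\text{ is solvable}\}.
\]
This set is Haar null, and it is empty when $X$ is compact.

\begin{Theorem}[One-root rigidity on finite volume quotients]\label{thm:general}
Let $n\geq3$ and let $\Gamma<\SL_n(\R)$ be any lattice. Then $(T,\nu)$ is algebraic in each of the following cases:
\begin{enumerate}
\item the flow is in $\cM_0$ and $\nu(\cC)<1$;
\item the flow is in $\cM(\delta,\gamma)$ with $\gamma<\delta$.
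\end{enumerate}
\end{Theorem}

\subsection*{Tempered time changes and optimality}
Call a time change \emph{coarsely tempered} if $\rho$ and $\tau$ are bounded on $X\times\{|p|\leq1\}$. This is a coarse version of temperedness (see \cite{KKVW}), which asks for bounded derivatives along the orbits. Call it \emph{locally $\theta$-H\"older} if $\rho$ is $\theta$-H\"older on compact subsets of $X\times\fu$.

\begin{Theorem}[Coarsely tempered time changes]\label{thm:tempered}
Let $\Gamma<\SL_n(\R)$ be any lattice, and let the time change be coarsely tempered. Then $(T,\nu)$ is algebraic in each of the following cases:
\begin{enumerate}
\item $n=4$ and the flow is in $\cM_0$;
\item $n\geq3$, the time change is locally $\theta$-H\"older with $0<\theta\leq1/2$, and the flow is in $\cM(\delta,\gamma)$ with $(1-\theta)\gamma<\delta$.
\end{enumerate}
In particular, $\gamma<2\delta$ suffices for every $n$ when $\theta=1/2$.
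\end{Theorem}

\begin{Theorem}[Sharpness of Theorems~\ref{thm:general} and~\ref{thm:tempered}]\label{thm:sharp}
Let $n\geq5$ and $0<\theta<1/2$. On $\SL_n(\R)/\SL_n(\Z)$ there is a coarsely tempered, locally $\theta$-H\"older time change of the first row action, with a directional flow $T$ and an ergodic probability $\nu$ of drift $E_{12}$, such that:
\begin{enumerate}
\item $\nu$ is not homogeneous;
\item $|\Delta_s(z,t)|\leq C\min\{1,|s|(1+t)^{1+2\theta}\}$ for all $z\in\supp\nu$, $s\in\R$ and $t\geq0$.
\end{enumerate}
In particular, the flow is in $\cM(\delta,(1+2\theta)\delta)$ for every $0<\delta\leq1$.
\end{Theorem}

Thus the critical value of $\gamma/\delta$ is $2$ on compact quotients, and it is $1$ on the modular quotient when $n\geq5$. Among coarsely tempered time changes, the condition $\gamma<2\delta$ gives rigidity for all lattices exactly when $n\leq4$. For $n\geq5$, the least H\"older exponent for which it does so is $1/2$.

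Some cases on noncompact quotients are not settled here. For arbitrary continuous time changes these are the endpoint $\gamma=\delta$ when $n\geq 5$, and the range $\delta\leq\gamma<2\delta$ when $n=4$. We construct examples only for $\SL_n(\Z)$, and for a fixed $\theta<1/2$ we only place the critical ratio between $(1-\theta)^{-1}$ and $1+2\theta$.

\subsection*{General abelian unipotent actions}
We say that $T$ \emph{commutes with the drift} if
\begin{equation}\label{eq:comm}
\beta(S_\sigma z,t)=\beta(z,t)\qquad(z\in Z,\ \sigma,t\in\R).
\end{equation}
By continuity and discreteness of stabilizers, this is the same as $T_tS_\sigma=S_\sigma T_t$ almost everywhere.

\begin{Theorem}[Abstract one-direction rigidity]\label{thm:abstract}
Let $G$ and $\fu$ be general, and let $\Gamma$ be cocompact. If $T$ commutes with the drift, then $(T,\nu)$ is algebraic. This is the case whenever there are $K\in\fg$, $d\geq1$ and $\eps_j\downarrow0$ such that, with $\Delta$ defined by \eqref{eq:Delta}:
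\begin{enumerate}
\item $\ad_B^{d+1}K=0$ for all $B\in\fu$, and $\ad_V^dK$ is a nonzero multiple of $V$;
\item $\Delta_{\eps_j^d}(x,u/\eps_j)\to0$ in measure on $X\times[0,R]$, for every $R>0$.
\end{enumerate}
\end{Theorem}

A regular compact Ratner frame gives commutation with all of $\exp\fu$ \cite[Theorems~3.4 and~3.5]{RW}, so on compact quotients this contains \cite[Theorem~1.7]{RW}. A direction satisfying (i) exists for every $V\neq0$ if $\fu\subset\fg_1$ for a grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$. Indeed, complete $V$ to an $\mathfrak{sl}_2$-triple $(V,[V,F],F)$ and take $K=F-V$ and $d=2$.

\subsection*{Overview of the argument}
As in \cite{RW}, Ratner's shearing mechanism turns the one-root hypothesis into commutation with the drift. The remaining steps are different. Commutation makes $\beta$ constant on each orbit closure $L_zz$, and it makes the \emph{forward} cocycle $\rho(\cdot,\sigma V)$ invariant under $T$. We then shear a second time, inside $L_zz$, where no hypothesis is needed. If $L_z$ is not solvable, this shows that $\rho$ is linear on $\fu\cap\operatorname{Lie}(L_z)$, and recurrence shows that $v$ lies in the image of this linear map.

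When $\gamma<\delta$, compact root arcs can be followed for long enough to leave $\cC$. The linearization method of Dani and Margulis then produces a second invariant measure, with the same cocycle statistics, to which the previous argument applies.

For coarsely tempered time changes, an exceptional orbit stays at bounded distance from an $S$-orbit. If $n=4$ it must be a helix, which a winding number excludes. In the H\"older case we compare two perturbations with the same transverse displacement and different shears. For $n\geq5$ the helix can be untwisted because $\pi_1(\SO(n-2))$ is finite, and this gives the examples.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects cocycle identities and facts on orbit closures. Section~\ref{sec:comm} proves commutation with the drift, and Section~\ref{sec:rigid} deduces Theorems~\ref{thm:compact}, \ref{thm:general}(i) and~\ref{thm:abstract}. Sections~\ref{sec:linear}, \ref{sec:tempered} and~\ref{sec:sharp} prove Theorems~\ref{thm:general}(ii), \ref{thm:tempered} and~\ref{thm:sharp}, respectively.

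\section{Cocycle identities and orbit closures}\label{sec:prelim}

Here $G$ and $\fu$ are general. The cocycle identity for $\rho$ gives
\begin{equation}\label{eq:cocycle}
\beta(x,t+r)=\beta(x,t)+\beta(T_tx,r),\qquad
\rho(x,\beta(x,t)+p)=tv+\rho(T_tx,p).
\end{equation}
The next lemma turns a symmetry of $\beta$ into an invariant of $T$.

\begin{Lemma}\label{lem:dual}
If $\beta(\phi_py,t)=\beta(y,t)$, then $\rho(T_ty,p)=\rho(y,p)$.
\end{Lemma}
\begin{proof}
We have $\rho(y,p+\beta(y,t))=\rho(y,p)+\rho(\phi_py,\beta(\phi_py,t))=\rho(y,p)+tv$. Compare with \eqref{eq:cocycle}.
\end{proof}

For $B,B'\in\fh_n$ and any $n\times n$ matrix $F$, matrix multiplication gives $BB'=0$ and $BFB'=\tr(BF)B'$. Hence
\begin{equation}\label{eq:Ad}
\exp(B)F\exp(-B)=F+[B,F]-\tr(BF)B\qquad(B\in\fh_n).
\end{equation}

We use Ratner's theorems \cite{Ra91a,Ra91b} in the following form. Let $\mathcal H$ be the set of closed connected subgroups $L<G$ such that $L\cap\Gamma$ is a lattice in $L$ and the group generated by the unipotent one-parameter subgroups of $L$ is ergodic on $L/(L\cap\Gamma)$. The set $\mathcal H$ is countable. For $x=g\Gamma$ and a nilpotent $B\in\fg$, there is a smallest $L\in\mathcal H$ with $\exp(\R B)\subset gLg^{-1}$. Both half orbits of $x$ under $\exp(\R B)$ equidistribute in the closed orbit $gLg^{-1}x$.

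For $B=V$ the group $gLg^{-1}$ is $L_x$, and we denote its Lie algebra by $\fl_x$. The Borel sets
\[
X_L=\{g\Gamma: L_{g\Gamma}=gLg^{-1}\},\qquad L\in\mathcal H,
\]
cover $X$. Since $\fu$ is abelian, $L_{\phi_px}=\exp(p)L_x\exp(-p)$. In particular $\cC$ is a $T$-invariant Borel set.

\begin{Lemma}\label{lem:rec}
For $\nu$-a.e.\ $z$ there are times $t_k\to+\infty$ such that $T_{t_k}z\to z$, $\beta(z,t_k)/t_k\to V$, and
\[
\beta(z,t_k)=b_k+n_k,\qquad b_k,n_k\in\fu,\qquad\sup_k|b_k|<\infty,\qquad[n_k,\fl_z]\subset\fl_z.
\]
\end{Lemma}
\begin{proof}
Fix a right invariant Riemannian metric on $G$. Let $\bp_x\in\bigwedge\fg$ be a generator of the top exterior power of $\fl_x$ whose norm is the volume of $L_xx$. The volume of $gL_xx$ is then $\|g\bp_x\|$, where $G$ acts by the adjoint representation. The function $x\mapsto\|\bp_x\|$ is Borel, and $\|\bp_{T_tz}\|=\|\exp(\beta(z,t))\bp_z\|$. By Poincar\'e recurrence, for almost every $z$ these norms are bounded along a sequence $t_k\to+\infty$ with $T_{t_k}z\to z$. In a linear representation, a unipotent group has closed orbits and connected stabilizers. Therefore $\beta(z,t_k)$ is bounded modulo the stabilizer of $\bp_z$ in $\fu$, and this stabilizer normalizes $\fl_z$.
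\end{proof}

The following facts on $L_x$ are of a standard kind; compare \cite{Sh91}.

\begin{Lemma}\label{lem:structure}
\begin{enumerate}
\item If $x\in\cC$, then $L_xx$ is compact.
\item If $x\notin\cC$, there is $F\in\fl_x$ with $\tr(VF)=1$.
\item If $X$ is compact, then $\fl_x$ is reductive and $V\in[\fl_x,\fl_x]$ for every $x$. In particular $\cC=\emptyset$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Lattices in connected solvable Lie groups are cocompact \cite[Theorem~3.1]{Rag}.

(ii) Otherwise $V$ lies in the kernel of the trace form of $\fl_x$, which is a solvable ideal by Cartan's criterion. So $\exp(\R V)$ lies in the radical $R$ of $L_x$, and the stabilizer of $x$ has dense image in $L_x/R$. By Auslander's theorem \cite[Theorem~8.24]{Rag}, the closure of the image of a discrete subgroup in $L_x/R$ has solvable identity component. Hence $L_x$ is solvable, a contradiction.

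(iii) We first show that $\fl_x$ has no nonzero ideal of nilpotent matrices. By Borel and Tits \cite{BT}, such an ideal would lie in the nilradical of a parabolic subalgebra containing its normalizer, and hence containing $\fl_x$. A one-parameter group $a_t$ that contracts this nilradical and centralizes a Levi factor would satisfy $a_t\bp_x\to0$. But the injectivity radius of $X$ bounds the volumes of the closed orbits $a_tL_xx$ from below.

The ideal $[\fl_x,\operatorname{rad}\fl_x]$ consists of nilpotent matrices, so it vanishes and $\fl_x$ is reductive. Write $V=V'+V''$ with $V'\in[\fl_x,\fl_x]$ and $V''$ central. The element $V'$ is ad-nilpotent in a semisimple algebra, so it is a nilpotent matrix. It commutes with $V$, so $V''$ is nilpotent too. Thus the ideal $\R V''$ is zero.
\end{proof}

\section{One root gives commutation with the drift}\label{sec:comm}

The next proposition is a variant of \cite[Theorem~6.2]{RW}. It rests on the same shearing, but it uses the cocycle identity in place of graph joinings.

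\begin{Proposition}\label{prop:comm}
Let $\Gamma$ be any lattice. Conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:abstract} imply that $T$ commutes with the drift. In particular, this holds for first row flows in $\cM_0$.
\end{Proposition}
\begin{proof}
Write $\ad_V^dK=d!\,cV$ with $c\neq0$. Fix $R>0$ and $r\in\R$. For $(x,u)\in X\times[0,R]$ put $s=\eps_j^d$ and $t=u/\eps_j$. Then
\[
T_tk_sx=h_j(x,u)T_tx,\qquad h_j(x,u)=\exp(\Delta_s(x,t))\exp\bigl(s\Ad_{\exp\beta(x,t)}K\bigr).
\]
Since $\eps_j\beta(x,t)\to uV$ almost everywhere, the two conditions give $h_j(x,u)\to\exp(cu^dV)$ in measure. By \eqref{eq:cocycle},
\[
\beta(h_j(x,u)T_tx,r)-\beta(T_tx,r)=\Delta_s(x,t+r)-\Delta_s(x,t).
\]
The right side tends to zero in measure, because $t+r=(u+\eps_jr)/\eps_j$. The pair $(T_tx,u)$ has distribution $\nu\times\mathrm{Leb}$ for every $j$, and $\beta(\cdot,r)$ is uniformly continuous on compact sets. Hence
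\[
\beta(S_{cu^d}T_tx,r)-\beta(T_tx,r)\longrightarrow0
\]
in measure. The distribution of this function does not depend on $j$, so it vanishes almost everywhere. By continuity, $\beta(S_{cu^d}z,r)=\beta(z,r)$ for all $z\in Z$ and $u\geq0$. Each half orbit of $z$ is dense in $L_zz$, and \eqref{eq:comm} follows.

For the first row action, \eqref{eq:Ad} gives condition (i) with $d=2$.
\end{proof}

\section{Commutation with the drift implies rigidity}\label{sec:rigid}

Suppose that $T$ commutes with the drift, and let $z\in Z$. By continuity, $\beta(\cdot,t)$ is constant on $L_zz$. Lemma~\ref{lem:dual} then gives
\begin{equation}\label{eq:inv}
\rho\bigl(\exp(\beta(z,t))y,p\bigr)=\rho(y,p)\qquad(y\in L_zz,\ p\in\fl_z\cap\fu,\ t\in\R).
\end{equation}
Both results of this section exploit this identity by an argument of Mautner type.

\begin{Proposition}\label{prop:row}
Consider the first row action on any finite volume quotient. If $T$ commutes with the drift and $\nu(\cC)<1$, then $(T,\nu)$ is algebraic.
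\end{Proposition}
\begin{proof}
By ergodicity, $\nu(\cC)=0$. Take $z\in Z\setminus\cC$ satisfying Lemma~\ref{lem:rec}, and take $F\in\fl_z$ with $\tr(VF)=1$. Put $\mathfrak v=\fl_z\cap\fh_n$ and $B_k=\beta(z,t_k)$.

\medskip\noindent\emph{Linearity on $\mathfrak v$.}
For $\sigma\in\R$ let $y_k=\exp(-\sigma t_k^{-2}F)z\in L_zz$. Then $y_k\to z$, and \eqref{eq:Ad} gives
\[
\exp(B_k)y_k=\exp\bigl(-\sigma t_k^{-2}\Ad_{\exp B_k}F\bigr)T_{t_k}z\longrightarrow S_\sigma z.
\]
By \eqref{eq:inv}, $\rho(S_\sigma z,p)=\rho(z,p)$ for all $p\in\mathfrak v$. So $\rho(\cdot,p)$ is constant on $L_zz$. The restriction $W$ of $\rho(z,\cdot)$ to $\mathfrak v$ is therefore additive and continuous, hence linear. By \eqref{eq:cocycle} and \eqref{eq:inv},
\begin{equation}\label{eq:W}
\rho(z,\beta(z,t)+p)=tv+Wp\qquad(p\in\mathfrak v).
\end{equation}

\noindent\emph{The vector $v$ lies in $W\mathfrak v$.}
If $B\in\fh_n$ normalizes $\fl_z$, then $\fl_z$ contains
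\[
[V,[B,F]]=-VFB-BFV=-B-\tr(BF)V,
\]
so $B\in\mathfrak v$. Thus the vectors $n_k$ of Lemma~\ref{lem:rec} lie in $\mathfrak v$. By \eqref{eq:W}, the sequence $t_kv-Wn_k=\rho(z,b_k)$ is bounded. Dividing by $t_k$ shows that $v=Wp_0$ for some $p_0\in\mathfrak v$. Then $\rho(z,tp_0)=tv$, that is, $\beta(z,t)=tp_0$ for all $t$. The drift gives $p_0=V$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:compact} and~\ref{thm:general}\textup{(i)}]
Combine Propositions~\ref{prop:comm} and~\ref{prop:row}. In the compact case $\cC$ is empty, by Lemma~\ref{lem:structure}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
The second assertion is Proposition~\ref{prop:comm}. For the first, take $z\in Z$ satisfying Lemma~\ref{lem:rec}. Fix $\sigma\in\R$ and put $f=\rho(\cdot,\sigma V)$. By Lemma~\ref{lem:structure}(iii), $V$ is the sum of its components in the simple ideals of $[\fl_z,\fl_z]$. Let $\mathfrak s$ be a simple ideal in which this component is nonzero.

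The derivations $\ad n_k$ preserve $\mathfrak s$. Their restrictions to $\mathfrak s$ tend to infinity, since $n_k/t_k\to V$. The logarithm is polynomial on unipotent matrices, so the maps $\Ad_{\exp n_k}|_{\mathfrak s}$ tend to infinity as well. They have determinant one. Since $b_k$ is bounded, there are unit vectors $F_k\in\mathfrak s$ with
\[
\Ad_{\exp\beta(z,t_k)}F_k\longrightarrow0.
\]
Pass to a subsequence with $F_k\to F$. Comparing characteristic polynomials shows that $F$ is nilpotent. By \eqref{eq:inv} and uniform continuity of $f$, we have $f(\exp(rF)y)=f(y)$ for all $y\in L_zz$ and $r\in\R$.

By Moore's theorem \cite{Mo}, in a unitary representation of a connected simple linear group, a vector fixed by a nontrivial unipotent one-parameter subgroup is fixed by the whole group. Hence $f|_{L_zz}$ is invariant under $\exp\mathfrak s$. This holds for each such $\mathfrak s$, so $f|_{L_zz}$ is $S$-invariant.

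It follows that $\sigma\mapsto\rho(z,\sigma V)$ is additive, say $\rho(z,\sigma V)=\sigma w_0$. By \eqref{eq:cocycle} and \eqref{eq:inv},
\[
\rho(z,\beta(z,t_k)-t_kV)=t_k(v-w_0).
\]
Compactness and the cocycle identity give $|\rho(z,p)|\leq C(1+|p|)$, so the left side is $o(t_k)$. Thus $w_0=v$, which means that $\beta(z,t)=tV$ for all $t$.
\end{proof}

\section{Arbitrary lattices}\label{sec:linear}

From now on we consider the first row action. Put $u_r=\exp(rE_{12})$ and $\bar u_s=\exp(sE_{21})$, and let $\SL_2$ be the group they generate. For $L\in\mathcal H$, let $\bp_L$ generate the top exterior power of its Lie algebra. We use three results of Dani and Margulis; the third is quoted in the form given by Shah.

\begin{enumerate}[label=(DM\arabic*)]
\item For a compact $\Omega\subset X$ and $\eps>0$, there is a compact $\Omega'\subset X$ with the following property. For every nilpotent $B\in\fg$, $x\in\Omega$ and $r>0$, the proportion of $s\in(0,r)$ with $\exp(sB)x\notin\Omega'$ is at most $\eps$ \cite[Theorem~6.1]{DM}.
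\item The orbit $\Gamma\bp_L$ is closed and discrete \cite[Theorem~3.4]{DM}.
\item For a compact $\Sigma\subset X_L$ and $\eps>0$, there is a compact subset $D$ of
\[
\operatorname{span}\{g\bp_L:\exp(\R V)\subset gLg^{-1}\}
\]
with the following property. For every neighborhood $\Phi$ of $D$ in $\bigwedge\fg$, there is a neighborhood $\mathcal O$ of $\Sigma$ such that, for every nilpotent $B\in\fg$, $g\in G$ and $r>0$, one of two alternatives holds. Either the proportion of $s\in(0,r)$ with $\exp(sB)g\Gamma\in\mathcal O$ is at most $\eps$, or there is $\omega\in\Gamma$ with $\exp(sB)g\omega\bp_L\in\Phi$ for all $s\in(0,r)$ \cite[Theorem~4.1]{Sh96}.
\end{enumerate}
Every $\bq\in D$ is fixed by all $u_r$ and satisfies $V\wedge\bq=0$, since this is true of the spanning vectors. The next lemma will exclude the second alternative for long arcs.

\begin{Lemma}\label{lem:escape}
Let $L\in\mathcal H$ and let $D$ be as in \textup{(DM3)}. Let $(g_j)$ be bounded in $G$, and let $\omega_j\in\Gamma$, $B_j\in\fh_n$ and $s_j,t_j>0$ satisfy
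\[
B_j/t_j\to V,\qquad s_j\to0,\qquad s_jt_j\to\infty.
\]
If $\exp(B_j)\bar u_sg_j\omega_j\bp_L$ is within $1/j$ of $D$ for all $s\in[0,s_j]$, then $L$ is not solvable.
\end{Lemma}
\begin{proof}
Let $r_j=(B_j)_{12}$ and $m_j=I+r_j^{-1}\sum_{i\geq3}(B_j)_{1i}E_{2i}$. Then $m_j\to I$, the matrix $m_j$ commutes with $\bar u_s$, and $\exp(B_j)=m_j^{-1}u_{r_j}m_j$. Put $\bq_j=m_jg_j\omega_j\bp_L$. The distance from $u_{r_j}\bar u_s\bq_j$ to $D$ tends to zero, uniformly for $s\in[0,s_j]$.

Decompose $\bigwedge\fg$ into irreducible $\SL_2$-modules, and consider one of highest weight $m\geq1$. Let $P_j(b)$ be the highest weight coordinate of $u_b\bq_j$ in this module. Up to fixed nonzero factors, the coefficients of the polynomial $P_j$ are the coordinates of $\bq_j$ in the module. The identity
\[
u_r\bar u_s=\bar u_{s/(1+rs)}\diag\bigl(1+rs,(1+rs)^{-1}\bigr)u_{r/(1+rs)}
\]
shows that $(1+r_js)^mP_j(r_j/(1+r_js))$ is uniformly bounded. For large $j$, the argument of $P_j$ covers $[s_j^{-1},2s_j^{-1}]$ as $s$ runs over $[s_j/4,s_j]$. Since $r_js_j\to\infty$, the supremum of $|P_j|$ on that interval tends to zero. After rescaling the interval to $[1,2]$, we see that the coefficients of $P_j$ tend to zero.

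The $\SL_2$-fixed component of $\bq_j$ equals that of $u_{r_j}\bq_j$, so it is bounded. Hence $(\bq_j)$ is bounded. By (DM2) we may assume that $\omega_j\bp_L=\omega\bp_L$ is constant and that $g_j\to g$. Then $\bq_j\to\bq=g\omega\bp_L$, and $\bq$ is fixed by $\SL_2$.

We may also assume that $u_{r_j}\bq_j\to\bq^*\in D$. The vector $\bq^*$ is a sum of highest weight vectors, and its $\SL_2$-fixed component is $\bq$. So $\bq$ is its component of weight zero. Taking the weight two component of $V\wedge\bq^*=0$ gives $V\wedge\bq=0$. Thus the Lie algebra of $g\omega L(g\omega)^{-1}$ contains $V$ and is normalized by $\SL_2$. It therefore contains $\mathfrak{sl}_2(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(ii)}]
Choose $a$ with $\max\{2/3,\gamma/\delta\}<a<1$. For large $R$, let $x,t,s$ be independent random variables, where $x$ has law $\nu$, $t$ is uniform on $[R,2R]$, and $s$ is uniform on $[0,R^{-a}]$. Put
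\[
z=T_tx,\qquad y=T_tk_sx,\qquad y'=\exp(\beta(x,t))\bar u_sx=\exp\bigl(s\Ad_{\exp\beta(x,t)}E_{21}\bigr)z.
\]
As $R\to\infty$, we have $\beta(x,t)/t\to V$ and $\Delta_s(x,t+r)\to0$ in probability, for each fixed $r$.

\medskip\noindent\emph{The limit measure.}
The matrix $F=k_s\bar u_{-s}-I$ satisfies $F=-sV+O(s^2)$ and $\tr(BF)=O(s^3|B|)$ for $B\in\fh_n$. Since $a>2/3$, formula \eqref{eq:Ad} gives $y=hy'$ with $h\to I$ in probability. The law of $z$ is $\nu$, so the laws of $y'$ are tight by (DM1). Along a sequence $R\to\infty$, the laws of $(z,y)$ and $(z,y')$ therefore converge to a common probability $\mu$ on $X\times X$. Its first marginal is $\nu$. Its second marginal $\nu'$ is $T$-invariant, because of the average in $t$.

By \eqref{eq:cocycle}, $\beta(y,r)-\beta(z,r)=\Delta_s(x,t+r)-\Delta_s(x,t)$. Hence
\begin{equation}\label{eq:same}
\beta(y,\cdot)=\beta(z,\cdot)\qquad\text{for all }(z,y)\in\supp\mu.
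\end{equation}
Replacing $s$ by $s-\sigma/t^2$ changes the law of $(x,t,s)$ by $O(|\sigma|R^{a-2})$ in total variation. It leaves $z$ fixed and, by \eqref{eq:Ad}, multiplies $y'$ by an element that tends to $\exp(\sigma V)$ in probability. So $\mu$ is invariant under $\mathrm{id}\times S_\sigma$. Together with \eqref{eq:same}, this shows that \eqref{eq:comm} holds on $\supp\nu'$, and that $\beta(y,t)/t\to V$ for $\nu'$-a.e.\ $y$.

\medskip\noindent\emph{The limit gives no mass to $\cC$.}
Otherwise $\nu'(\Sigma)>2\eps$ for some $\eps>0$, some solvable $L\in\mathcal H$ and some compact $\Sigma\subset X_L$. Take $D$ from (DM3), and let $\mathcal O_j$ be the neighborhood of $\Sigma$ associated with the $1/j$-neighborhood of $D$. Fix a compact $\Omega$ with $\nu(\Omega)>1-\eps/2$. For each $j$, choose $R_j\geq j$ in our sequence so large that
\[
\mathbb P(y'\in\mathcal O_j)>2\eps,\qquad
\mathbb P\bigl(x\in\Omega,\ |\beta(x,t)/t-V|<1/j\bigr)>1-\eps.
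\]
Then there is a pair $(x_j,t_j)$ in the second event for which the proportion of $s\in(0,R_j^{-a})$ with $y'\in\mathcal O_j$ exceeds $\eps$. Write $x_j=g_j\Gamma$ with $(g_j)$ bounded. The second alternative of (DM3) gives the hypothesis of Lemma~\ref{lem:escape}, with $B_j=\beta(x_j,t_j)$ and $s_j=R_j^{-a}$. This contradicts the solvability of $L$.

\medskip
Proposition~\ref{prop:row} now applies to almost every ergodic component of $\nu'$. Hence $\beta(y,t)=tV$ for $\nu'$-a.e.\ $y$ and all $t$. By \eqref{eq:same}, the same holds for $\nu$.
\end{proof}

\section{Coarsely tempered time changes}\label{sec:tempered}

Both cases of Theorem~\ref{thm:tempered} imply $\cM_0$, so $T$ commutes with the drift. By Proposition~\ref{prop:row} we may assume throughout this section that $\nu(\cC)=1$. Coarse temperedness and the cocycle identities give
\begin{equation}\label{eq:qi}
C^{-1}|p-q|-C\leq|\rho(x,p)-\rho(x,q)|\leq C|p-q|+C
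\end{equation}
for all $x,p,q$.

\subsection{Bounded deviations}
By Lemma~\ref{lem:dual}, the continuous function $\rho(\cdot,\sigma V)$ is $T$-invariant on $Z$. By ergodicity it takes a constant value $w(\sigma)$ on $Z$. Hence
\begin{equation}\label{eq:surface}
\rho(z,\beta(z,t)+\sigma V)=tv+w(\sigma)\qquad(z\in Z,\ t,\sigma\in\R).
\end{equation}

\begin{Lemma}\label{lem:bounded}
The functions $\beta(z,t)-tV$ on $Z\times\R$ and $w(\sigma)-\sigma v$ on $\R$ are bounded. The closure $Y$ of $\bigcup_\sigma S_\sigma Z$ is compact. If $w(-a-b)=w(-a)+w(-b)$ for all $a,b>0$, then $(T,\nu)$ is algebraic.
\end{Lemma}
\begin{proof}
We first show that $\rho(z,\cdot)$ is asymptotically linear for every $z$. For almost every point of an ergodic $\R^d$-action this is classical (see \cite[\S2]{KKVW}), but $\nu$ need not be $\phi$-invariant. Since $\mathcal H$ is countable, for $p$ outside a countable union of proper subspaces of $\fh_n$ the orbit $\exp(\R p)z$ equidistributes to the homogeneous measure $m$ on $\overline{\exp(\fh_n)z}$. This measure is $\phi$-invariant, so $A_zp=\int\rho(\cdot,p)\,dm$ is linear in $p$. For $p$ as above,
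\[
\frac{\rho(z,Rp)}R=\frac1R\int_0^R\rho(\phi_{up}z,p)\,du+O(R^{-1})\longrightarrow A_zp.
\]
These $p$ are dense, so \eqref{eq:qi} gives $\rho(z,p)=A_zp+o(|p|)$ as $p\to\infty$. The map $z\mapsto A_z$ is measurable and constant on $\phi$-orbits. It thus equals a constant $A$ for $\nu$-a.e.\ $z$.

Put $c(z,t)=\beta(z,t)-tV$ and $\eta(t)=tv+w(-t)$. By \eqref{eq:surface}, $\rho(z,c(z,t))=\eta(t)$ for all $z\in Z$. The integral $\int c(z,t)\,d\nu(z)$ is linear in $t$, and it is $o(t)$ by bounded convergence. So it is zero. Suppose that $|\eta(t_k)|\to\infty$. By \eqref{eq:qi}, $|c(z,t_k)|\asymp|\eta(t_k)|$ uniformly on $Z$. Therefore
\[
\frac{\eta(t_k)-Ac(z,t_k)}{|\eta(t_k)|}\longrightarrow0
\]
boundedly and almost everywhere. Integrating gives $\eta(t_k)/|\eta(t_k)|\to0$, which is absurd. Hence $\eta$ is bounded, and so is $c$.

Choose $z\in Z\cap\cC$ with $T$-orbit dense in $Z$. Since $T_tz=\exp(c(z,t))S_tz$ and $L_zz$ is compact, $Z$ is compact. The same identity at the other points of $Z$ shows that $Y$ is compact.

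Under the last hypothesis, $\eta$ is additive and bounded on $(0,\infty)$, so it vanishes there. Thus $c(z,t)=0$ for $t>0$, and for all $t$ by \eqref{eq:cocycle}.
\end{proof}

\subsection{The case $n=4$}
\begin{proof}[Proof of Theorem~\ref{thm:tempered}\textup{(i)}]
Fix $z\in Z$. Let $\bar w$ be the projection of $w$ to the plane $\fh_4/\R v$. If $\bar w=0$, then each $S_\sigma z$ lies on the $T$-orbit of $z$, and hence in $Z$. Then $w$ is additive, and Lemma~\ref{lem:bounded} finishes the proof. We assume that $\bar w$ is not constant and derive a contradiction.

\medskip\noindent\emph{The image of $\bar w$ is a Jordan curve.}
Let $E$ be the closure of $\bar w(\R)$, which is compact by Lemma~\ref{lem:bounded}. Put $\ell(r)=\sup_\sigma|\bar w(\sigma+r)-\bar w(\sigma)|$. From \eqref{eq:surface},
\[
\rho(S_\sigma z,\beta(z,t)+rV)=tv+w(\sigma+r)-w(\sigma).
\]
Suppose that $\bar w(\sigma_k+r_k)-\bar w(\sigma_k)\to0$. Choose $t_k$ so that the right side tends to zero along $(t_k,\sigma_k,r_k)$. Since $Y$ is compact and $\tau$ is continuous, $\beta(z,t_k)+r_kV\to0$. The left side then tends to zero uniformly in $\sigma$, so $\ell(r_k)\to0$.

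Thus the pseudometrics $|\bar w(r)-\bar w(r')|$ and $\ell(r-r')$ on $\R$ are uniformly equivalent. The second is translation invariant. So their common completion $E$ is a compact connected abelian group, and $\bar w$ is a continuous homomorphism. By Bing's theorem \cite{Bi}, a homogeneous plane continuum that contains an arc is a simple closed curve. Hence $E$ is a Jordan curve, isomorphic to the circle group, and $\bar w$ is periodic and goes once around $E$ in each least period.

\medskip\noindent\emph{A winding number.}
By \eqref{eq:surface}, the set $\Sigma=\{\beta(z,t)+\sigma V:t,\sigma\in\R\}$ is the preimage of $E$ under $\rho(z,\cdot)$ modulo $\R v$. So it is closed. It is invariant under $\R V$ and bounded modulo $\R V$. Choose $t_0$ such that $\beta(z,t_0)$ maximizes the $E_{13}$-coordinate on $\Sigma$, and put
\[
\psi(r,\sigma)=\rho\bigl(z,\beta(z,t_0)+rE_{13}+\sigma V\bigr)\bmod\R v\qquad(r\geq0,\ \sigma\in\R).
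\]
Then $\psi(0,\cdot)=\bar w$, and $\psi(r,\sigma)\notin E$ for $r>0$. The argument of $\rho(z,\cdot)$ here is at distance at least $r$ from every $\beta(z,t)$, so \eqref{eq:qi} gives $|\psi(r,\sigma)|\geq r/C-C$. By connectedness, $\psi$ maps $\{r>0\}$ to the exterior of $E$. For a fixed point $o$ inside $E$, it follows that $|\psi(r,\sigma)-o|\geq c_0(1+r)$ with $c_0>0$.

Consider the change of the angle of $\psi-o$ along the boundary of $[0,N]^2$. In total it is zero. On the side $r=0$ its absolute value grows linearly in $N$. By \eqref{eq:qi}, $\psi$ has bounded oscillation on unit segments. So there is $r_0$ such that the angle changes by $O(1/r)$ on each unit segment at height $r\geq r_0$. On the strip $r\leq r_0$, the map $\psi$ is uniformly continuous because $Y$ is compact. The other three sides therefore contribute $O(\log N)$, a contradiction.
\end{proof}

\subsection{H\"older time changes}
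Assume the hypotheses of Theorem~\ref{thm:tempered}(ii). For $0\leq\eps\leq1/2$ put
\[
a_\eps=\diag\bigl((1-\eps)^{-1},1-\eps,1,\dots,1\bigr),\qquad \varphi(\eps)=\frac{\eps^2}{1-\eps},
\]
and define
\[
\rho_\eps(y,p)=\rho(a_\eps y,\Ad_{a_\eps}p)-\rho(y,p),\qquad
\Psi(\eps)=\int\rho_\eps(z,\beta(z,1))\,d\nu(z).
\]
Since $Z$ is compact, $\Psi$ is $\theta$-H\"older, and $\Psi(0)=0$. The next lemma expresses increments of $w$ through $\Psi$.

\begin{Lemma}\label{lem:balance}
Consider a sequence of triples $(s,\eps_0,\eps_1)$ with $0<s\leq\eps_0\leq\eps_1\to0$,
\[
s^\delta(\eps_1/s)^\gamma\to0\qquad\text{and}\qquad(\eps_1-\eps_0)s^{\theta-1}\to0.
\]
Along this sequence,
\begin{equation}\label{eq:balance}
w\bigl(-\varphi(\eps_0)/s\bigr)-w\bigl(-\varphi(\eps_1)/s\bigr)=\frac1s\int_{\eps_0}^{\eps_1}\Psi(\eps)\,d\eps+o(1).
\end{equation}
\end{Lemma}
\begin{proof}
Write $q_j$ for the $E_{1j}$-coordinate of $q\in\fh_n$, and put $q^*=q/(1-sq_2)$. Matrix multiplication gives
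\[
\exp(q^*)\bar u_s=g(q)\exp(q),\qquad g(q)=a_{sq_2}+sE_{21}-s\sum_{j\geq3}q_jE_{2j}.
\]
Put $k=k_{\arctan s}$. Then $k=h\bar u_s$, where
\[
h=u_{-s}\diag\bigl((1+s^2)^{1/2},(1+s^2)^{-1/2},1,\dots,1\bigr).
\]
Here $h=I+O(s)$, and $\Ad_h$ preserves $\fh_n$ and acts on it as $\mathrm{id}+O(s^2)$. For $x\in Z$ define
\[
R(x,q)=\rho(kx,\Ad_hq^*)-\rho(x,q),\qquad r(u)=\int R(x,\beta(x,u))\,d\nu(x).
\]
Note that $\exp(\Ad_hq^*)kx=hg(q)\phi_qx$. We evaluate $r$ in two ways. All implied constants are independent of $s$, $u$ and $x$.

\medskip\noindent\emph{Increments of $r$.}
Let $1\leq u\leq1/(4s)$, and let $q,q'=uV+O(1)$. Then $\phi_qx$ lies in a fixed compact set, by Lemma~\ref{lem:bounded}. Moreover
\[
hg(q)=a_{su}+O(s),\qquad \Ad_h(q'^*-q^*)=\Ad_{a_{su}}(q'-q)+O(s),
\]
since $\Ad_{a_\eps}$ multiplies $E_{12}$ by $(1-\eps)^{-2}$ and the other $E_{1j}$ by $(1-\eps)^{-1}$. The cocycle identity and the H\"older condition give
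\begin{equation}\label{eq:incr}
R(x,q')-R(x,q)=\rho_{su}(\phi_qx,q'-q)+O(s^\theta)=O((su)^\theta).
\end{equation}
Take $q=\beta(x,u)$ and $q'=\beta(x,u+1)$, as Lemma~\ref{lem:bounded} allows, and integrate. Invariance of $\nu$ gives $r(u+1)-r(u)=\Psi(su)+O(s^\theta)$. We sum these unit steps and use \eqref{eq:incr} for the last fractional step:
\begin{equation}\label{eq:sum}
r(\eps_1/s)-r(\eps_0/s)=\frac1s\int_{\eps_0}^{\eps_1}\Psi(\eps)\,d\eps+O\bigl((\eps_1-\eps_0)s^{\theta-1}+\eps_1^\theta\bigr).
\end{equation}

\noindent\emph{Values of $r$.}
Let $\eps\in\{\eps_0,\eps_1\}$, $u=\eps/s$, $t=u/(1-\eps)$ and $\sigma=t-u=\varphi(\eps)/s$. Put $B=\beta(x,t)$ and $q=B/(1+sB_2)$, so that $q^*=B$. Since $B=tV+O(1)$ and $u=t/(1+st)$,
\[
q=B-\sigma V+O(\eps)=uV+O(1).
\]
Hence $\rho(x,q)=tv+w(-\sigma)+o(1)$ uniformly in $x$, by \eqref{eq:surface}. On the other hand, $\rho(kx,\beta(kx,t))=tv$ gives
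\[
tv-\rho(kx,\Ad_hB)=\rho\bigl(hg(q)\phi_qx,\ \Delta_{\arctan s}(x,t)+O(s^2t)\bigr).
\]
The base point on the right stays in a compact set, and the parameter tends to zero in $L^2(\nu)$ because $s^\delta(1+t)^\gamma\to0$. By continuity and \eqref{eq:qi}, the right side tends to zero in $L^1(\nu)$. So the integral of $R(x,q)$ over $x$ is $-w(-\sigma)+o(1)$. By \eqref{eq:incr} we may replace $q$ by $\beta(x,u)$, which gives
\[
r(\eps/s)=-w(-\varphi(\eps)/s)+o(1).
\]
Substituting in \eqref{eq:sum} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tempered}\textup{(ii)}]
Fix $a,b>0$ and $z\in Z$. Choose $\lambda$ with
\[
\max\{1,\gamma/\delta\}<\lambda<(1-\theta)^{-1}\leq2.
\]
Let $\sigma\to+\infty$ along a sequence for which $S_{-\sigma}z\to z$. Define $s,s',\eps_0,\eps_1$ by
\[
s^{1-2/\lambda}=\sigma,\qquad s'=\frac{\sigma}{\sigma+b}\,s,\qquad\varphi(\eps_0)=s\sigma,\qquad\varphi(\eps_1)=s(\sigma+a).
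\]
Then $s'\sim s\to0$, $\eps_0\sim\eps_1\sim s^{1-1/\lambda}$ and $\eps_1-\eps_0\asymp s^{1/\lambda}$. By the choice of $\lambda$, Lemma~\ref{lem:balance} applies to both $(s,\eps_0,\eps_1)$ and $(s',\eps_0,\eps_1)$.

For the first triple, the left side of \eqref{eq:balance} is $w(-\sigma)-w(-\sigma-a)$, which is bounded. Since $s'/s\to1$, the right sides for the two triples differ by $o(1)$. We also have
\[
\varphi(\eps_0)/s'=\sigma+b,\qquad\varphi(\eps_1)/s'=\sigma+a+b+o(1),
\]
and $w$ is uniformly continuous because $Y$ is compact. Consequently,
\[
w(-\sigma-a)-w(-\sigma)=w(-\sigma-b-a)-w(-\sigma-b)+o(1).
\]
This says that $\rho(S_{-\sigma}z,-aV)=\rho(S_{-b}S_{-\sigma}z,-aV)+o(1)$. In the limit we get $w(-a)=w(-a-b)-w(-b)$, and Lemma~\ref{lem:bounded} completes the proof.
\end{proof}

\section{Sharpness on the modular $\SL_n(\R)$ quotient}\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp}. Let $n\geq5$ and $\Gamma=\SL_n(\Z)$, and take $v=V=E_{12}$. The time change has the form
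\begin{equation}\label{eq:example}
\rho(x,p)=p+b(\phi_px)-b(x),\qquad b=b_1+b_2.
\end{equation}
The smooth function $b_1$ makes a closed helix into a $T$-orbit. The function $b_2$ cancels the shear of the orbits that start on compact root circles through the helix. It is bounded and discontinuous, but its derivatives along the leaves are H\"older.

\subsection{Coordinates near a compact leaf}
Identify $\fh_n$ with row vectors $q=(q_2,q')$, where $q'\in\R^{n-2}=\mathbb C\oplus\R^{n-4}$. The $\phi$-orbit of the identity coset is the torus $\R^{n-1}/\Z^{n-1}$. On a tubular neighborhood of this torus we use the coordinates
\[
x=\begin{pmatrix}a&0\\ \xi&D\end{pmatrix}\exp(q)\Gamma,\qquad q\in\R^{n-1}/\Z^{n-1}.
\]
Here the first matrix is close to the identity, and $\xi=(\xi_2,\xi')$ is a column vector. In these coordinates, with $a'=a+p\xi$,
\[
\phi_p(a,\xi,D,q)=\bigl(a',\ \xi,\ D-\xi pD/a',\ q+pD/a'\bigr).
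\]
Let $U_j$ be the derivative along $E_{1j}$, and let $D_j$ be the corresponding row of $D$. Then
\begin{equation}\label{eq:fields}
U_ja=\xi_j,\qquad U_j\xi=0,\qquad U_jD=-\xi D_j/a,\qquad U_jq=D_j/a.
\end{equation}

\subsection{The twist}
Since $n\geq5$, we have $\pi_1(\SO(n-2))=\Z/2\Z$, so a loop making two full turns is contractible. Hence there is a smooth map $Q:\R/\Z\times[0,\infty)\to\SO(n-2)$ with
\[
Q(t,h)=e^{-4\pi it}\oplus I\quad(h\leq1/100),\qquad Q(t,h)=I\quad(h\geq1/10).
\]
Represent $q'$ in $[-1/2,1/2)^{n-2}$. For $\ell\geq0$, put
\[
f_\ell(q)=\bigl(q_2,\ Q(q_2,|q'|^2+\ell)q'\bigr).
\]
This map preserves $q_2$ and $|q'|$, and it is the identity where $|q'|^2+\ell\geq1/10$. So the $f_\ell$ form a compact family of smooth diffeomorphisms of the torus. For a small $\varrho>0$ define
\[
b_1(x)=f_{\ell(x)}(q)-q,\qquad \ell(x)=\frac{|a-1|^2+|D-I|^2}{\varrho^2}+\frac{|\xi|^2}{\varrho^4},
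\]
using Euclidean norms, and extend $b_1$ by zero to a smooth function $X\to\fh_n$.

On the support of $b_1$ we have $|a-1|,|D-I|\leq\varrho$ and $|\xi|\leq\varrho^2$. There \eqref{eq:fields} gives $U_j\ell=O(\varrho)$ and $U_jq=E_{1j}+O(\varrho)$. Hence the linear map
\[
M_1(x):p\longmapsto p+\sum_jp_jU_jb_1(x)
\]
is within $O(\varrho)$ of the derivative of $f_{\ell(x)}$ at $q$. Fix $\varrho$ so small that $M_1(x)$ is invertible for all $x\in X$.

\subsection{The correction}
Put $\kappa=2\theta/(1+2\theta)$, so that $\theta<\kappa<1/2$, and put $r=1/20$. Let $\chi$ be a smooth function supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $\chi_0(D)$ be a smooth function with small support that equals $1$ near $I$. For a small $\varrho_1>0$ and for $\xi_2\neq0$, define
\[
b_2(x)=\bigl(0,\,r-re^{4\pi i\sigma}\bigr)\,\chi_0(D)\,
\chi\Bigl(\frac{a-1}{|\xi_2|^\kappa}\Bigr)\chi\Bigl(\frac{|\xi'|^2}{\xi_2^2}\Bigr)\chi\Bigl(\frac{\xi_2}{\varrho_1}\Bigr),
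\qquad\sigma=\frac{(a-1)^2}{a\xi_2}.
\]
Set $b_2=0$ where $\xi_2=0$ and outside the tubular neighborhood. Since $U_j\xi=0$, the function $b_2$ is smooth along every leaf.

\begin{Lemma}\label{lem:timechange}
If $\varrho_1$ is small enough, then \eqref{eq:example} is a locally $\theta$-H\"older continuous time change, and the maps $\rho(x,\cdot)$ are uniformly bi-Lipschitz. In particular, it is coarsely tempered.
\end{Lemma}
\begin{proof}
Write $s=|\xi_2|$. On the support of $b_2$ we have $|\xi|\ll s\ll\varrho_1$ and $|a-1|\ll s^\kappa$. Thus $\partial_a\sigma=(1-a^{-2})/\xi_2=O(s^{\kappa-1})$, and \eqref{eq:fields} gives
\[
|U_jb_2|\ll s^\kappa+s^{1-\kappa}\ll s^\kappa,
\]
with a constant independent of $\varrho_1$. Now differentiate $U_jb_2$ once more in any coordinate, at a point with $s>0$. Differentiating the phase costs a factor $|\nabla\sigma|\ll s^{2\kappa-2}$. Differentiating any other factor costs at most $O(s^{-1})$, which is smaller. Hence $|\nabla U_jb_2|\ll s^{3\kappa-2}$.

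Take two points at coordinate distance $d\leq1$, and let $s$ be the larger of their values of $|\xi_2|$. If $d\geq s/2$, the values of $U_jb_2$ at these points differ by $O(d^\kappa)=O(d^\theta)$. Otherwise they differ by at most a constant times
\[
\min\{s^\kappa,s^{3\kappa-2}d\}\leq s^{\kappa(1+2\theta)-2\theta}d^\theta=d^\theta.
\]
So $M(x)p=M_1(x)p+\sum_jp_jU_jb_2(x)$ defines a $\theta$-H\"older matrix function $M$, equal to the identity outside a compact set. For small $\varrho_1$ it is invertible everywhere, with bounded inverse. We have
\[
D_p\rho(x,p)=M(\phi_px),\qquad\rho(x,p)=\int_0^1M(\phi_{up}x)p\,du.
\]
Thus the cocycle $\rho$ is locally $\theta$-H\"older. By Hadamard's global inverse function theorem, the maps $\rho(x,\cdot)$ are uniformly bi-Lipschitz diffeomorphisms. Finally, $|\tau(x',w')-\tau(x,w)|\leq C|w'-\rho(x',\tau(x,w))|$, so $\tau$ is jointly continuous.
\end{proof}

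\subsection{The helix and its compact root estimate}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $q(u)=(u,re^{4\pi iu})$ and $z_u=\exp(q(u))\Gamma$. Then
\[
b(z_u)=b_1(z_u)=(0,r-re^{4\pi iu}),
\]
so $\rho(z_u,q(u+t)-q(u))=tV$. Therefore
\[
\beta(z_u,t)=q(u+t)-q(u),\qquad T_tz_u=z_{u+t}.
\]
This orbit is periodic. Its invariant probability $\nu$ is ergodic and has drift $V$. The direction of the tangent vector $\dot q(u)\in\fh_n$ is not constant. So $\supp\nu$ is not an orbit of a one-parameter subgroup, and $\nu$ is not homogeneous. This proves (i).

For every $x$ we have $\beta(x,t)=tV+b(x)-b(T_tx)$, so $\Delta$ is bounded. To prove (ii), we may thus assume that $0<|s|(1+t)^{1+2\theta}\leq c$, for a small constant $c$. Put $\eps=|s|(1+t)$. Since $1-\kappa=(1+2\theta)^{-1}$, we have $\eps\leq c^{1-\kappa}|s|^\kappa$.

Write $\beta(z_u,t)=(t,\beta')$, where $|\beta'|\leq2r$, and let $y_t=\exp(\beta(z_u,t))k_sz_u$. Its coordinates are
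\[
a=\cos s+t\sin s,\qquad\xi=(\sin s,0),\qquad D=I+O(\eps),\qquad
q=q(u)+\frac{(t\cos s-\sin s,\ \beta')}{a}.
\]
If $c$ is small, all the cutoffs in the definition of $b_2$ equal $1$ at $y_t$. Moreover,
\[
t-\frac{t\cos s-\sin s}{a}=\frac{(1+t^2)\sin s}{a},\qquad
\sigma=\frac{(t-\tan(s/2))^2\sin s}{a},
\]
and these two quantities differ by $O(|s|)$. Hence $q=q(u+t)-\sigma V+O(\eps)$. Since $b_1$ is Lipschitz,
\[
b_1(y_t)=\bigl(0,\,re^{4\pi i\sigma}-re^{4\pi i(u+t)}\bigr)+O(\eps),\qquad
b_2(y_t)=\bigl(0,\,r-re^{4\pi i\sigma}\bigr).
\]
The terms containing $\sigma$ cancel, and $b(y_t)=b(z_{u+t})+O(\eps)$. Using this at times $t$ and $0$, we obtain
\[
\rho(k_sz_u,\beta(z_u,t))=\beta(z_u,t)+b(y_t)-b(y_0)=tV+O(\eps).
\]
The maps $\tau(x,\cdot)$ are uniformly Lipschitz by Lemma~\ref{lem:timechange}. Therefore $|\Delta_s(z_u,t)|\ll\eps\leq|s|(1+t)^{1+2\theta}$, which proves (ii). The last assertion of the theorem follows from $\min\{1,y\}\leq y^\delta$ for $0<\delta\leq1$.
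\end{proof}

\end{document}
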